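\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\bM}{\mathbf M}
\newcommand{\sd}{\operatorname{sdeg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textsf{#1}}}
\newcommand{\step}[1]{\medskip\emph{Step #1}.}

\title{Sharp bounds for Stein degree on log Calabi--Yau fibrations}
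\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the theorem of Birkar and Qu on Stein degree in characteristic zero. After a field extension whose degree depends only on the relative dimension $d$, a horizontal divisor of coefficient $t$ has Stein degree at most $(d+1)/t$, and this is sharp. We extend boundedness to all divisors on all log Calabi--Yau fibrations, with no Fano type hypothesis, up to a necessary birational invariant of the fibration. For $d\le3$ we find the optimal bound when $t$ is close to $0$ or to $1$.
\end{abstract}

\maketitle

\section{\bf Introduction}

\head{Stein degree of horizontal divisors.}
All fields have characteristic zero. Consider a generalised log Calabi--Yau fibration $(X,B+\bM)\to Z$ over a field $k$. Thus the generalised pair is log canonical, the morphism is a contraction, and $K_X+B+\bM_X\sim_\RR0/Z$. The \emph{coefficient} of a prime divisor $S$ over $X$ is $1-a(S,X,B+\bM)$. We say that $S$ \emph{lies over} $z\in Z$ if $z$ is the generic point of its centre on $Z$. In that case let $\kappa_S$ be the algebraic closure of $k(z)$ in $k(S)$, and put
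\[ \sd(S/z)=[\kappa_S:k(z)]. \]
This is the Stein degree of the normalisation of $S$ over its image.

Birkar and Qu \cite[Theorem 1.1]{BQ26} proved that, for horizontal $S$ of coefficient $\ge t\in(0,1]$, this number is bounded in terms of $t$ and the relative dimension $d$. We write $N(d,t)$ for the least such bound. Their work follows \cite{Bir22} on lc centres and \cite{BQ25} on algebraically closed fields. Ordinary $\QQ$-pairs were treated independently in \cite{OAI26}. Our first result isolates the part of $\kappa_S$ that depends on $t$.

\begin{theorem}\label{H}
For each $d\in\NN$ there is $c_d\in\NN$ with the following property. Let $S$ be a horizontal divisor of coefficient $\ge t>0$ over a generalised log Calabi--Yau fibration $(X,B+\bM)\to Z$ of relative dimension $d$. Then there is a field $k(Z)\subseteq L\subseteq\kappa_S$ with
\[ [L:k(Z)]\le c_d\qquad\text{and}\qquad[\kappa_S:L]\le\frac{d+1}{t}. \]
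\end{theorem}

The number $d+1$ cannot be lowered, whatever $c_d$ is (\S\ref{examples}). The theorem shows that every prime factor of the Stein degree is at most $\max\{c_d,(d+1)/t\}$. Its proof needs only the case $t=1$ of \cite[Theorem 1.1]{BQ26}.

\head{Stein degree of arbitrary divisors.}
For vertical $S$, boundedness is known when $X$ is of Fano type over $Z$. This is \cite[Theorem 1.2]{BQ26} if $z$ has codimension one, and is due to Jiang and Qu \cite{JQ26} in general. Without Fano type it fails, even for genus one fibrations \cite{BQ25b}. We show that it fails only when \emph{every} divisor over $z$ has large Stein degree. Put $N^*(0,t)=1$ and, for $d\ge1$,
\[ N^*(d,t)=\max_{m\in\NN,\ mt\le1}m\,N(d,mt)\ \le\ \frac{(d+1)c_d}{t}. \]

\begin{theorem}\label{V}
Let $(X,B+\bM)\to Z$ be any generalised log Calabi--Yau fibration, let $z\in Z$ be a non-generic point, and set $e=\dim X-\dim\overline{\{z\}}$. Let $S$ be a divisor over $z$ of coefficient $\ge t>0$, and let $E$ be an arbitrary divisor over $z$. Then
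\[ \sd(S/z)\ \text{ divides }\ u\cdot\sd(E/z)\quad\text{for some positive integer } u\le N^*(e-1,t). \]
\end{theorem}

The number $\mu=\min_E\sd(E/z)$ depends only on $k(X)$ and $z$, and we obtain
\[ \mu\le\sd(S/z)\le N^*(e-1,t)\,\mu. \]
For $t=1$ the constant is $N(e-1,1)$, which is optimal (\S\ref{examples}).

\begin{corollary}\label{cor}
Keep the notation of Theorem \ref{V}.
\begin{enumerate}
\item If $X$ is of Fano type over $Z$, then $\sd(S/z)\le N^*(e-1,t)$.
\end{enumerate}
Suppose next that $z$ has codimension one. Let $F$ be the generic fibre of a resolution of $X$, and let $d=\dim F$.
\begin{enumerate}\setcounter{enumi}{1}
\item If $F$ is rationally connected, then $\sd(S/z)\le N^*(d,t)$.
\item If $F$ has a closed point of degree $m$, then $\sd(S/z)\le mN^*(d,t)$.
\item $\sd(S/z)$ divides $N^*(d,t)!\cdot\chi(F,\OO_F)$.
\end{enumerate}
\end{corollary}

Part (1) recovers the two Fano type theorems above. Part (4) gives boundedness for K3 and hyperk\"ahler fibrations, for example.

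\head{The optimal constants.}
Let $\gamma_d$ be the largest order of a finite subgroup of $\mathrm{GL}_d(\ZZ)$, so that $\gamma_0,\dots,\gamma_3$ are $1,2,12,48$. Twisted toric varieties give
\begin{equation}\label{lower}\tag{$\ast$}
N(d,t)\ge\max\{\gamma_d,\ \gamma_{d-1}\fl{2/t}\}.
\end{equation}
For $d=1$ equality is clear. We prove it at both ends of the range of $t$ in the next two dimensions.

\begin{theorem}\label{sharp}
There is $t_0>0$ such that
\begin{align*}
N(2,t)&=12, & N(3,t)&=48 &&\text{for }1-t_0\le t\le1,\\
N(2,t)&=2\fl{2/t}, & N(3,t)&=12\fl{2/t} &&\text{for }0<t\le t_0.
\end{align*}
\end{theorem}

We could neither prove nor disprove that \eqref{lower} is always an equality. We also do not compute $c_d$ or $t_0$.

\head{Sources of the methods.}
Adjunction to an lc place that meets $S$ is used in \cite[\S7]{BQ26}, and plt blow-ups play a similar role in \cite{JQ26}. Our replacement for the Fano type hypothesis is Lemma \ref{move}, which rests on Izumi's inequality. Lemma \ref{rational} is a form of Koll\'ar's connectedness argument \cite{Kol07}. The use of ACC in Lemma \ref{epsilon} follows \cite{HMX14,Bir19}. Lemma \ref{movable} adapts \cite[Theorem 5.2]{MM24} to fractional coefficients. Related questions for finite groups of automorphisms are studied in \cite{Mor21,Wan25}, and the value $N(2,1)=12$ is elementary and presumably known to experts.

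\section{\bf Preliminaries}

\subsection{Conventions}\label{conv}
Our terminology is that of \cite[\S2]{BQ26}. A \emph{CY pair} over $k$ is a generalised log Calabi--Yau fibration over $\spec k$. An \emph{lc place} is a divisor of coefficient one. A bar denotes base change to $\bar k$, and $G_k$ is the absolute Galois group. For a divisor $S$ over a CY pair, the components of $\bar S$ form a transitive $G_k$-set $\Omega(S)$ of size $\sd(S)$.

We can always assume that $z$ is closed and $\dim X=e$. To see this, lift a transcendence basis of $k(z)/k$ to $\OO_{Z,z}$, and replace $k$ by the algebraic closure in $k(Z)$ of the field that these functions generate. Then $\kappa_S$ is the algebraic closure of $k$ in $k(S)$. In particular, statements on horizontal divisors reduce to CY pairs.

Let $X\to Z$ be a contraction of projective $k$-varieties. If $S$ is horizontal, then $G_{k(Z)}\to G_k$ is onto, and $\Omega(S)$ is an equivariant quotient of the corresponding set for the generic fibre. If $S$ lies over the generic point $z$ of a prime divisor $T$, then
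\begin{equation}\label{tower}
\sd(S)\le\sd(T)\cdot\sd(S/z).
\end{equation}

\subsection{Results we use}
Theorems over algebraically closed fields are applied after base change. Their constants are independent of the field, because the data descend to a subfield of $\mathbb C$.

\smallskip\noindent(T1) \emph{Extraction} \cite[Lemma 3.14]{BQ26}. A g-lc pair has a crepant $\QQ$-factorial g-dlt model containing any finitely many given divisors of coefficient $\ge0$. Its other exceptional divisors are lc places, and its underlying variety is klt. If $X$ is $\QQ$-factorial and klt, we can extract just one given divisor of positive coefficient, by applying this to $(X,(1-\delta)(B+\bM))$ with $\delta>0$ small.

\smallskip\noindent(T2) \emph{MMP} \cite[\S\S2.46, 3.5--3.9]{BQ26}. Let $(X/Z,B+\bM)$ be g-lc, with $X$ $\QQ$-factorial and klt, and put $D=K_X+B+\bM_X$. If $D$ is not pseudo-effective$/Z$, a $D$-MMP ends with a Mori fibre space. If $A$ is ample$/Z$ and $D+A$ is big$/Z$, then $D+A$ has a good minimal model. If $X$ is of Fano type over $Z$, every divisor has a good minimal model or a Mori fibre space. These models, and the bases of the Mori fibre spaces, are $\QQ$-factorial and klt. On a generalised log Calabi--Yau fibration, birational contractions$/Z$ are crepant. They preserve Fano type, and so does extracting a divisor of positive coefficient.

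\smallskip\noindent(T3) \emph{Canonical bundle formula} \cite[Theorem 2.39]{BQ26}. If $f\colon X\to Z$ is a contraction from a CY pair, then $Z$ underlies a CY pair. A prime divisor $T\subset Z$ has coefficient $1-c$, where $c$ is the lc threshold of $f^*T$ over the generic point of $T$. This coefficient is at least that of any divisor lying over the generic point of $T$.

\smallskip\noindent(T4) \emph{ACC} \cite[Theorems 1.1, 1.5]{HMX14}. There is $\epsilon=\epsilon(d)\in(0,1)$ such that the following hold in dimension $\le d$. A projective lc pair $(X,B)$ with $K_X+B\equiv0$, whose nonzero coefficients exceed $1-\epsilon$, has reduced boundary. The lc threshold of a reduced $\QQ$-Cartier divisor on a klt variety is not in $(1-\epsilon,1)$.

\smallskip\noindent(T5) \emph{Class groups.} There is $g=g(d,\epsilon)$ such that, for each $\epsilon$-lc Fano variety $X$ of dimension $d$, the image of $G_k$ in $\mathrm{GL}(\Cl(\bar X)_\QQ)$ has order $\le g$. Indeed, $\bar X$ is bounded \cite[Theorem 1.1]{Bir21}, so it has a resolution with bounded $b_2$ and with $h^1(\OO)=0$. Hence $\dim\Cl(\bar X)_\QQ$ is bounded, and Minkowski's bound for finite subgroups of $\mathrm{GL}_r(\QQ)$ applies.

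\smallskip\noindent(T6) \emph{Complexity} \cite[Corollary 1.3]{BMSZ18}. Let $(X,B)$ be a projective lc pair over $\bar k$ with $-(K_X+B)$ nef. Suppose $B\ge\sum b_iD_i$, where $b_i\ge0$ and the $D_i$ are nonzero effective Weil divisors spanning an $r$-dimensional subspace of $\Cl(X)_\QQ$. Then $\sum b_i\le\dim X+r$.

\smallskip\noindent(T7) \emph{Complements} (\cite{Bir19}, \cite[Theorems 5.8, 5.10]{BQ26}). There is $I\in\NN$ with the following property. Let $X\to Z$ be of Fano type with $\dim X\le3$, and let $(X,B)$ be lc with $B$ reduced and $K_X+B\equiv0/Z$. Suppose that $Z=z$ is a point, or that $z$ has codimension one and a component of $B$ lies over $z$. Then $I(K_X+B)$ is Cartier over $z$. This is because a monotonic $I$-complement must equal $B$ there.

\begin{lemma}\label{different}
Let $X$ be $\QQ$-factorial and klt, and let $P\ne S$ be prime divisors with $(X,P+tS)$ lc, where $t>0$. If a prime divisor of $\bar P$ lies on $m\ge1$ components of $\bar S$, then $mt\le1$, and its coefficient in the different is $\ge mt$.
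\end{lemma}

\begin{proof}
This prime divisor lies on $\bar S$, so it is not an lc centre of $(\bar X,\bar P)$. Hence that pair is plt at its generic point. By \cite[Corollary 3.10]{Sho92}, the coefficient is $1-(1-lt)/i$ for integers $i\ge1$ and $l\ge m$. It is at most one, so $lt\le1$, and therefore it is at least $lt$.
\end{proof}

\section{\bf Stein degree of vertical divisors}

\begin{lemma}\label{adj}
Let $(X,B+\bM)\to Z$ be a generalised log Calabi--Yau fibration, with $X$ $\QQ$-factorial and klt of dimension $e$. Let $z\in Z$ be closed, possibly $Z=z$. Let $P\ne S$ be divisors over $z$ of coefficients $1$ and $\ge t$. Assume that one of them is a divisor on $X$ which contains the centre of the other.

Then there are a positive integer $m\le1/t$, a CY pair of dimension $e-1$ over $\kappa_P$, and a divisor $J$ on it of coefficient $\ge mt$, such that $[\kappa_J\kappa_S:\kappa_J]\le m$ for some compositum. In particular, $\sd(S/z)$ divides $u\cdot\sd(P/z)$ for some positive integer $u\le N^*(e-1,t)$.
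\end{lemma}

\begin{proof}
Extract the exceptional one of $P,S$ by (T1). The fibres of the extraction are connected, so $P$ and $S$ now meet. They are $\QQ$-Cartier, so they meet in codimension two. Let $J$ be a prime divisor of $P^{\rm nor}$ over a component of $P\cap S$.

Generalised adjunction \cite[Definition 4.7, Remark 4.8]{BZ16} makes $P^{\rm nor}$ a CY pair over $\kappa_P$, whose boundary is at least the different of $tS$. Fix a component of $\bar J$, and let $m$ be the number of components of $\bar S$ containing its image. By Lemma \ref{different}, $mt\le1$ and $J$ has coefficient $\ge mt$. The stabiliser $G_{\kappa_J}$ permutes these $m$ components, which gives the bound on the compositum. Finally, take $u=[\kappa_J\kappa_S:\kappa_P]\le mN(e-1,mt)$.
\end{proof}

\begin{lemma}\label{rational}
Let $Y\to V$ be a contraction, with $Y$ $\QQ$-factorial and klt, and let $y\in V$. Let $(Y/V,B+\bM)$ be g-lc with $A=-(K_Y+B+\bM_Y)$ ample$/V$. Let $F\ge0$ be a divisor containing an lc centre whose image contains $y$. Then there is an lc place $P$, with centre in $F$, such that the algebraic closure of $k$ in $k(P)$ embeds in $k(y)$ over $k$.
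\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon W\to Y$ of $B+F$ to which $\bM$ descends, and let $h\colon W\to V$ be the induced morphism. Let $P_j$ run through the exceptional divisors and the birational transforms of the components of $B+F$. Shrinking $V$, assume that $y\in h(P_j)$ for all $j$. Put
\[ a_j=a(P_j,Y,B+\bM),\qquad a_j^0=a(P_j,Y,0),\qquad f_j=\ord_{P_j}F. \]
Choose an exceptional $G=\sum g_jP_j\ge0$ with $-G$ ample$/Y$ and $g_j<a_j^0$. Set
\[ \lambda=\min\{(a_j^0-g_j)/f_j\mid a_j=0,\ f_j>0\}, \]
and let $P$ attain the minimum. For small $\delta>0$ define
\[ \Delta=\sum_j\bigl(1-(1-\delta)a_j-\delta(a_j^0-g_j-\lambda f_j)\bigr)P_j. \]
Its coefficients are $\le1$, that of $P$ is one, and its negative part is exceptional$/Y$. Moreover,
\[ -(K_W+\Delta)=\pi^*\bigl((1-\delta)A-\delta(K_Y+\lambda F)\bigr)-\delta G+(1-\delta)\bM_W \]
is ample$/V$. Lowering the other coefficients equal to one slightly, we can assume that $\fl\Delta=P-R$, where $R\ge0$ is exceptional and does not contain $P$.

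Kawamata--Viehweg vanishing gives $R^1h_*\OO_W(R-P)=0$. Hence $\OO_V=h_*\OO_W(R)\to h_*\OO_P(R)$ is onto. This map factors through the subsheaf $h_*\OO_P$, so $h_*\OO_P=\OO_{h(P)}$. As $P$ is smooth, the elements of $k(P)$ that are algebraic over $k$ are regular on $P$. They are therefore regular on $h(P)$, and we evaluate them at $y$.
\end{proof}

\begin{lemma}\label{move}
Let $(X,B+\bM)\to Z$ be a generalised log Calabi--Yau fibration, with $X$ $\QQ$-factorial and klt and $Z$ affine of positive dimension. Let $F$ be a component of $\fl B$ over a closed point $z$, and let $E$ be any divisor over $z$. Then there is a birational contraction $X\dashrightarrow Y/Z$, with $Y$ $\QQ$-factorial and klt, such that $F$ is a divisor on $Y$ containing the centre of $E$.
\end{lemma}

\begin{proof}
We can assume that $\ord_EF=0$, since otherwise $Y=X$ works. Let $A$ be an ample Cartier divisor, and consider the normal finitely generated $k$-algebra $R=\bigoplus_{m\ge0}H^0(X,mA)$. The formula $\sum s_m\mapsto\min_m(\ord_Es_m+m)$ defines a divisorial valuation centred at the maximal ideal $\mathfrak m_z+R_{>0}$, and so does the same formula for $F$. By Izumi's inequality \cite[Theorem 1.2]{HS01}, two divisorial valuations centred at one point of a normal variety are linearly comparable. So there is $C>0$ with
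\begin{equation}\label{izumi}
\ord_Fs\le C(\ord_Es+m)\qquad\text{for all }0\ne s\in H^0(X,mA).
\end{equation}

Fix an integer $\lambda>C$ and put $D=A-\lambda F$. As $F$ is vertical, $D$ is big$/Z$. Also
\[ \tfrac1\lambda D\sim_\RR K_X+(B-F)+\bM_X+\tfrac1\lambda A\ /Z. \]
Thus $D$ has a good minimal model $Y$ by (T2). On a common resolution $p\colon W\to X$, $q\colon W\to Y$, write $p^*D=q^*D_Y+G$ with $G\ge0$. The negativity lemma gives $q^*A_Y\ge p^*A$, whence
\begin{equation}\label{neg}
0\le G\le\lambda(q^*F_Y-p^*F).
\end{equation}
In particular, $F$ is not contracted.

Suppose that $\ord_EG=0$. Since $D_Y$ is semiample, some member of some $|mD|$, $m>0$, has order zero along $E$. Adding $m\lambda F$ to it gives a section $s$ of $mA$ with $\ord_Es=0$ and $\ord_Fs\ge m\lambda$. This contradicts \eqref{izumi}. Hence $\ord_EG>0$, and $\ord_EF_Y>0$ by \eqref{neg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{V}]
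We can assume that $z$ is closed, $Z$ is affine and $\dim X=e$.

\step1 We create an lc place over $z$. Let $c\ge0$ be the lc threshold of the ideal $\mathfrak m_z\OO_X$. Take $q>c$ general linear combinations $h_i$ of generators of $\mathfrak m_z$, and add $\frac cq\sum\operatorname{div}_X(h_i)$ to $B$. By Bertini's theorem on a log resolution, the result is a generalised log Calabi--Yau fibration with an lc place $F$ over $z$. The coefficient of $S$ has not decreased. By (T1), assume that $X$ is $\QQ$-factorial and klt and contains $F$.

\step2 By Lemma \ref{move}, we can assume that $F$ contains the generic point $y$ of the centre of $E$. Apply Lemma \ref{rational} to the identity of $X$. It gives an lc place $P$ over $z$ with $\kappa_P\hookrightarrow k(y)\subseteq k(E)$. Thus $\sd(P/z)$ divides $\sd(E/z)$.

\step3 If $S=P$ we are done. Otherwise use (T1) to make $P$ a divisor on $X$, and then Lemma \ref{move} to put the centre of $S$ inside $P$. Lemma \ref{adj} completes the proof.
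\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Again assume that $z$ is closed and $Z$ is affine.

For (1), take a small $\QQ$-factorialisation, and a klt pair $(X,\Gamma)$ with $-(K_X+\Gamma)$ ample$/Z$. Enlarge $\Gamma$ as in Step 1 above, so that it has lc centres and they all lie over $z$. Lemma \ref{rational}, with $V=Z$ and $y=z$, gives $E$ with $\sd(E/z)=1$.

In the other cases $Z$ is a smooth curve. Let $W\to Z$ be projective with generic fibre $F$, where $W$ is smooth and $W_z$ has simple normal crossing support $\sum E_i$. In case (2), $W_z$ contains a geometrically irreducible $k(z)$-subvariety by \cite{HX09}. Blowing up its generic point gives $E$ with $\sd(E/z)=1$. In case (3), the closure of the point meets some $E_i$ in a point of degree $\le m$ over $k(z)$. As $E_i$ is smooth, $\sd(E_i/z)\le m$.

For (4), we have $\chi(F,\OO_F)=\chi_{k(z)}(\OO_{W_z})$. The sheaf $\OO_{W_z}$ has a filtration whose quotients are line bundles on the $E_i$, and their cohomology groups are vector spaces over $\kappa_{E_i}$. So $\gcd_i\sd(E_i/z)$ divides $\chi(F,\OO_F)$. By Theorem \ref{V}, $\sd(S/z)$ divides $N^*(d,t)!\cdot\sd(E_i/z)$ for every $i$.
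\end{proof}

\section{\bf Stein degree of horizontal divisors}

\begin{lemma}\label{reduce}
Let $S$ be a divisor of coefficient $\ge t$ over a CY pair. After a birational map, passage to the generic fibre of a contraction, and an increase of $t$, we can arrange the following. The variety $X$ is a $\QQ$-factorial klt Fano variety with $\rho(X)=1$, $S$ is a divisor on $X$, $(X,tS)$ is lc, and either
\begin{enumerate}
\item[(a)] $K_X+tS\equiv0$, or
\item[(b)] $-(K_X+tS)$ is ample and $(X,tS)$ is not klt.
\end{enumerate}
In case (b), $\sd(S)\le N^*(\dim X-1,t)$.
\end{lemma}

\begin{proof}
Extract $S$ by (T1), and run an MMP on $K_X+B-tS+\bM_X\sim_\RR-tS$. It does not contract $S$, and it ends with a Mori fibre space on which $S$ is relatively ample. On the generic fibre, $(X,tS)$ is lc and $-(K_X+tS)$ is nef. Take $t$ maximal with these two properties.

In case (b), apply Lemma \ref{rational} with $V=\spec k$ and $F=S$. We get an lc place $P$ with centre in $S$ and $\sd(P)=1$. Make $(X,tS)$ a CY pair by taking $-(K_X+tS)$ as its nef part. Then either $P=S$, or Lemma \ref{adj} applies.
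\end{proof}

\begin{lemma}\label{epsilon}
In case (a), let $\epsilon$ be as in (T4). Then $(X,tS)$ is crepant birational to a pair $(Y,B_Y)$, where $Y$ is $\QQ$-factorial and $\epsilon$-lc and has a $K_Y$-Mori fibre structure $Y\to Z$. Moreover, either $S$ is a horizontal divisor on $Y$, or the horizontal part of $B_Y$ is reduced and nonzero.
\end{lemma}

\begin{proof}
Apply (T1) to $(X,0)$ and extract exactly the finitely many divisors $E$ with $a(E,X,0)<\epsilon$. The resulting variety is $\epsilon$-lc, and these divisors have coefficient $>1-\epsilon$ for $(X,tS)$. An MMP on the canonical divisor ends with $Y\to Z$. If $S$ is not a horizontal divisor on $Y$, then (T4) applies to the generic fibre. The boundary there is nonzero because $-K_Y$ is ample$/Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{H}]
We work with CY pairs and use induction on $d$. For $d=1$ we have $t\sd(S)\le2$.

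\step1 It suffices to find an open subgroup of $G_k$, of index bounded in terms of $d$, that has an orbit of size $\le(d+1)/t$ on $\Omega(S)$. Indeed, its normal core $H$ has the same properties, and we take for $L$ the fixed field of $H\cdot G_{\kappa_S}$. This reformulation passes to equivariant quotients. By \S\ref{conv} and induction, we can therefore assume that we are in the situation of Lemma \ref{reduce} with $\dim X=d$. If $t=1$, the subgroup $G_{\kappa_S}$ works, as its index is $\le N(d,1)$. So assume $t<1$.

\step2 Suppose that $(X,tS)$ has an lc place $P$. Then $P\ne S$, its centre lies in $S$ because $X$ is klt, and $[\kappa_P:k]\le N(d,1)$. Take $m$ and $J$ from Lemma \ref{adj}. Induction gives $\kappa_P\subseteq L'\subseteq\kappa_J$ with $[L':\kappa_P]\le c_{d-1}$ and $[\kappa_J:L']\le d/(mt)$. Then
\[ [L'\kappa_S:L']\le[\kappa_J\kappa_S:L']\le d/t, \]
so $G_{L'}$ works.

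\step3 Suppose that $(X,tS)$ is klt. Then we are in case (a), and in Lemma \ref{epsilon} the divisor $S$ must be a horizontal divisor on $Y$. If $\dim Z>0$, apply induction to the generic fibre. Otherwise $Y$ is an $\epsilon$-lc Fano variety. The kernel of the action of $G_k$ on $\Cl(\bar Y)_\QQ$ has index $\le g$ by (T5). An orbit of this kernel on $\Omega(S)$ consists of $q$ divisors with the same class, so $qt\le d+1$ by (T6).
\end{proof}

\section{\bf Stein degree in relative dimension at most three}

\subsection{Examples}\label{examples}
(1) Let $n=\fl{(d+1)/t}$, and let $\alpha_1,\dots,\alpha_n$ be the roots of a polynomial with Galois group $S_n$. The hyperplanes $\sum_j\alpha_i^jx_j=0$ in $\PP^d$ cross normally, and their union $S$ is prime over $k$. Thus $(\PP^d,tS)$ is lc with $-(K+tS)$ nef. The extension $\kappa_S/k$ has degree $n$ and no proper intermediate field. So Theorem \ref{H} is sharp as soon as $n>c_d$.

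(2) Let $G\subset\mathrm{GL}_r(\ZZ)$ have order $\gamma_r$. A $G$-invariant lattice polytope gives a projective toric pair with an action of $G$. Twist it by a Galois extension $K/k$ with group $G$. A primitive lattice vector with trivial stabiliser then gives an lc place $P$ with $\kappa_P=K$. Hence $N(r,t)\ge\gamma_r$.

We can choose $k$ so that $\PP^1_k$ has a closed point $Q$ of degree $\fl{2/t}$ whose residue field is linearly disjoint from $K$. Extract $P$, and take the product with $(\PP^1,tQ)$, completed by a nef part. Blowing up the generic point of $P\times Q$ gives a divisor of coefficient $t$ and Stein degree $\gamma_r\fl{2/t}$. This proves \eqref{lower}.

(3) Let $P$ be a boundary component of coefficient one on a CY pair $F$ of dimension $d$, with $\sd(P)=N(d,1)$. Add $E=F\times\{0\}$ to the boundary of $F\times\mathbb A^1\to\mathbb A^1$, and blow up the generic point of $P\times\{0\}$. This shows that Theorem \ref{V} is sharp for $t=1$.

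\begin{proposition}\label{one}
We have $N(2,1)=12$ and $N(3,1)=48$. For an lc place $S$ of a CY pair of dimension $\le2$, the group $G_k$ acts on $\Omega(S)$ through a solvable quotient.
\end{proposition}

\begin{proof}
The lower bounds are in \S\ref{examples}, and curves are clear.

\step1 Apply Lemma \ref{reduce} with $t=1$, and let $d=\dim X\in\{2,3\}$. In case (b) we get $\sd(S)\le N(d-1,1)$, which suffices by induction. In case (a), pass to the index one cover of $K_X+S$. It is a geometrically integral klt Fano variety, and $\kappa_S$ can only grow. So assume that $K_X+\Delta\sim0$, where $\Delta$ is reduced and contains $S$.

Let $(W,D_W)$ be a dlt model and $\DD$ the dual complex of $\bar D_W$. The geometric lc places are the rational points of $\DD$. The group $G_k$ acts on $\DD$ through a finite group $G$, and the Stein degrees of lc places are the sizes of the corresponding orbits.

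Since $H^i(W,\OO_W)=0$ for $i>0$ and $\OO_W(-D_W)\cong\omega_W$, duality gives $H^i(W,\OO_W(-D_W))=0$ for $i<d$. So $\bar D_W$ is connected. For $d=2$ it is an elliptic curve or a cycle of rational curves, and $\DD$ is a point or a circle.

For $d=3$ we also get $H^1(\OO_{D_W})=0$. As $H^1(\DD,\bar k)$ injects into $H^1(\OO_{\bar D_W})$ (see \cite{KX16}), we have $b_1(\DD)=0$. By adjunction, the double curves on a component of $\bar D_W$ form an anticanonical divisor. This consists of at most two disjoint elliptic curves, or is a cycle of rational curves. Hence $\DD$ is a point, a segment or a closed surface. In the last case the iterated residues of the logarithmic volume form orient $\DD$, so it is a sphere. For a point or a segment, $|G|\le2$.

Over any extension of $k$, we can take a $\QQ$-factorial terminalisation of $X$ and run an MMP on its canonical divisor. This gives a crepant pair $(Y,D)$, with $D\sim-K_Y$ reduced, and a terminal Mori fibre space $Y\to Z$.

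\step2 Suppose that $\DD$ is a circle. Then $G$ is cyclic or dihedral, hence solvable. Let its rotation subgroup have order $m$, and extend $k$ so that only this subgroup acts. Now every lc place has Stein degree $m$. If $Y\to Z$ is a conic bundle, a horizontal component of $D$ shows that $m\le2$. If $Y$ is a del Pezzo surface, then $\bar D$ has at least $m$ components. Hence $m\le K_Y^2=10-\rho(\bar Y)$, and $m\le\rho(\bar Y)+2$ by (T6). Thus $m\le6$, and the original group has order $\le12$.

\step3 Suppose that $\DD$ is a sphere. The orientation-preserving subgroup of $G$ is conjugate to a finite group of rotations. A rotation of order $m\ge4$ fixes a vertex and permutes the edges at that vertex freely. Over its fixed field we obtain a CY surface with an lc place of Stein degree $m$, so $m\le12$. Therefore $|G|\le48$ unless $G$ contains the icosahedral group $A_5$.

To exclude this, extend $k$ so that $G=A_5$. Then every lc place has Stein degree $\ge12$ and a non-solvable Galois action. All but finitely many lc places have Stein degree $60$. If $\dim Z>0$, a horizontal component of $D$ contradicts the solvability in dimension $\le2$. So $Y$ is a terminal Fano threefold.

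Let $C$ be the union of the curves along which $\bar D$ is singular. Let $H\in|-lK_{\bar Y}|$ be general, with $l$ large and divisible. Near $H$, the variety $\bar Y$ is smooth and $\bar D$ has only double normal crossings. The curve $\bar D\cap H$ is ample and reducible, so $C\ne\emptyset$. Over the generic point of a $k$-component $C_0$ of $C$, repeated blow-ups of nodes give infinitely many lc places. Their residue fields are purely transcendental over an extension of $k(C_0)$ of degree $\le2$. Hence $C$ has at least $30$ geometric components.

\step4 We claim that
\begin{equation}\label{chern}
-K_Y\cdot C\le-K_Y\cdot c_2(Y).
\end{equation}
On a log smooth pair with pseudo-effective log canonical divisor, every torsion-free quotient of the logarithmic cotangent bundle has pseudo-effective determinant \cite{CP19}. Apply this to a log resolution of $(\bar Y,\bar D)$, with all exceptional divisors put in the boundary. It shows that the reflexive sheaf $\mathcal E=\Omega^{[1]}_{\bar Y}(\log\bar D)$, whose determinant is trivial, is semistable with respect to $-K_{\bar Y}$. By the Mehta--Ramanathan theorem and Bogomolov's inequality, $c_2(\mathcal E|_H)\ge0$. Near $H$, the quotient $\mathcal E/\Omega^1_{\bar Y}$ is the structure sheaf of the normalisation of $\bar D$. Hence
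\[ c_2(\mathcal E|_H)=\bigl(c_2(Y)+K_YD+D^2-C\bigr)\cdot H=\bigl(c_2(Y)-C\bigr)\cdot H, \]
which proves \eqref{chern}.

Reid's formula \cite[\S10]{Rei87} reads $-K_Y\cdot c_2(Y)=24-\sum(r-1/r)$. The sum is over the basket of $\bar Y$, to which a point of index $r$ contributes at least one term of index $r$. If $Y$ is Gorenstein, then \eqref{chern} gives $30\le24$, which is absurd.

Otherwise, the non-Gorenstein points lie on $D$, because $K_Y\sim-D$. By Lemma \ref{rational} for the identity of $Y$, every closed point of $D$ has degree $\ge12$. Since $-K_Y\cdot c_2(Y)>0$ and $12(3-\frac13)>24$, all these points have index two. Moreover, $-K_Y\cdot c_2(Y)\le24-18=6$. As $2K_Y$ is Cartier, \eqref{chern} now gives $15\le6$. This contradiction excludes $A_5$.
\end{proof}

For small coefficients we need two more lemmas.

\begin{lemma}\label{movable}
Let $(X,B+\bM)$ be a CY pair of dimension $d$ over $\bar k$, with $X$ $\QQ$-factorial and klt. Let $D_1,\dots,D_n$ be distinct components of $B$, each of coefficient $\ge t$ and of positive Iitaka dimension. Then $n\le d\fl{2/t}$.
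\end{lemma}

\begin{proof}
We use induction on $d$, and can assume that $n\ge1$. Run a $(-D_1)$-MMP, ending with a Mori fibre space $X'\to Z$ of relative dimension $e$. No $D_i$ is contracted, since a contracted divisor has Iitaka dimension zero.

The horizontal $D_i$ have proportional classes on a general fibre. By (T6) there are at most $(e+1)/t$ of them. With $u=\fl{2/t}$ we have
\[ (e+1)/t<(e+1)(u+1)/2\le eu+1, \]
so there are at most $eu$. The vertical $D_i$ are multiples of the pullbacks of distinct prime divisors on $Z$. These have positive Iitaka dimension, and coefficient $\ge t$ by (T3). By induction there are at most $(d-e)u$ of them.
\end{proof}

\begin{lemma}\label{surface}
For every $t\in(0,1]$ we have $N(2,t)\le20/t$, and hence $N^*(2,t)\le20/t$.
\end{lemma}

\begin{proof}
By Lemma \ref{reduce} we can assume that $S$ lies on an ordinary CY surface pair with klt underlying surface. Put $n=\sd(S)$. Take the minimal resolution and run an MMP, to obtain a crepant pair $(Y,B)$ with $Y\to Z$ a smooth Mori fibre space. Note that $N^*(1,t)\le2/t$.

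\step1 Let $Z$ be a curve. If $S$ is horizontal, then $nt\le2$. Otherwise $S$ lies over a closed point $z$, of coefficient $b\in[t,1]$ in (T3). Adding $1-b$ times the fibre raises the coefficient of $S$ to at least $t+1-b$. By Corollary \ref{cor}(1),
\[ n\le\frac2b\cdot\frac2{t+1-b}\le\frac4t. \]

\step2 Let $Y$ be a del Pezzo surface with $\rho(Y)=1$. If $S$ lies on $Y$, then $nt\le K_Y^2\le9$. Otherwise its centre is a closed point $x$ of degree $n_1$, and $n=n_1n_2$. Here $n_2\le2/t$, by Corollary \ref{cor}(1) for the identity of $Y$. So we are done if $n_1\le10$.

As $(Y,B)$ is not canonical at $x$, we have $\mult_xB>1$. Hence some component $\Gamma\equiv-\alpha K_Y$ of $B$ has multiplicity $m>\alpha$ at $x$. Let $i$ be the Fano index of $\bar Y$. Then $\alpha\le m-1/i$, and $\bar\Gamma$ has at most $\alpha K_Y^2/i$ components. The genus formula gives
\[ n_1m(m-1)\le K_Y^2\,\alpha\Bigl(\alpha-1+\frac2i\Bigr)\le K_Y^2\Bigl(m(m-1)+\frac{i-1}{i^2}\Bigr)\le9m(m-1)+2. \]
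Thus $n_1\le10$ if $m\ge2$.

\step3 Suppose that $m=1$. Write $B=b\Gamma+B'$ with $\Gamma\not\subset B'$. Let $\beta$ be the local intersection number of $B'$ and $\Gamma$ at a geometric point $\bar x$ over $x$. Then $n_1\beta\le B'\cdot\Gamma\le9$, so we can assume that $\beta<1$. By inversion of adjunction, $(Y,\Gamma+B')$ is plt near $x$.

Extract $S$ alone. The birational transform of $\Gamma$ has a single point over $\bar x$. This point lies on $\bar S$, so by Galois symmetry it lies on all $n_2$ components of $\bar S$ over $\bar x$. Its coefficient in the different is $\beta$. Lemma \ref{different} gives $n_2t\le\beta$, whence $nt\le9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $t>1-\epsilon$, then (T4) forces $t=1$ in Lemma \ref{reduce}. So $N(d,t)=N(d,1)$, and Proposition \ref{one} applies.

For small $t$, by \eqref{lower} it is enough to prove the following for $d=2,3$. \emph{Either $n=\sd(S)$ is bounded by an absolute constant, or $n\le\gamma_{d-1}\fl{2/t}$.} This holds for $d=1$, and we use induction. We can assume that we are in the situation of Lemma \ref{reduce}, with $\dim X=d$ and $t\le1/3$.

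\step1 In case (b), $n\le N^*(d-1,t)$. For $d=2$ this is at most $\fl{2/t}$. For $d=3$ it is at most $20/t\le12\fl{2/t}$, by Lemma \ref{surface}. So assume that we are in case (a), and take $(Y,B_Y)\to Z$ from Lemma \ref{epsilon}.

\step2 Let $Z$ be a point. If $S$ is exceptional over $Y$, then $B_Y$ is reduced. So $t\ge1/I$ by (T7), and $n$ is bounded. Suppose that $S$ lies on $Y$ and $n>g$. By (T5), each component of $\bar S$ is $\QQ$-linearly equivalent to a different one, so it has positive Iitaka dimension. Lemma \ref{movable}, on a small $\QQ$-factorialisation of $\bar Y$, gives $n\le d\fl{2/t}\le\gamma_{d-1}\fl{2/t}$.

\step3 Let $\dim Z>0$. If the centre of $S$ dominates $Z$, apply induction to the generic fibre. So assume that it does not. Then the horizontal part of $B_Y$ is reduced.

Extract $S$ if necessary, run a $(-S)$-MMP over $Z$, and replace $Z$ by the ample model of $-S$. This does not change the generic fibre. We obtain a crepant Fano type fibration $f\colon(Y,B_Y)\to Z$ on which $S$ is numerically trivial over $Z$. Thus $S$ maps onto a prime divisor $T$, with generic point $z$ and coefficient $b\ge t$ in (T3).

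Near $z$, put $B'=B_Y+(1-b)f^*T$. This pair is lc and has an lc place $F$ over $z$, and $S$ has coefficient $t'\ge t+1-b$ for it. Extract $F$ and run a $(-F)$-MMP over $Z$. On the result $-F$ is nef$/Z$, so $F$ supports the whole fibre over $z$. The boundary is therefore reduced near that fibre, and (T7) shows that $It'\in\ZZ$.

Let $e=d-\dim Z$. By \eqref{tower} and Corollary \ref{cor}(1),
\[ n\le N(d-e,b)\cdot N^*(e,t'),\qquad t'\ge1/I. \]
If $b\ge1/I$, then $n$ is bounded. Otherwise $t'>1-1/I$, so $t'=1$, and Proposition \ref{one} gives $n\le\gamma_eN(d-e,t)$. For $e=d-1$ this is $\gamma_{d-1}\fl{2/t}$. The only other case is $d=3$, $e=1$. There, by induction, $n$ is bounded or $n\le4\fl{2/t}$.
\end{proof}

\end{document}
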